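# A short proof of the uniqueness, limit and game theorems for a free boundary problem with gradient constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, da Silva and Rossi proved that the Dirichlet problem for $\max\{-\Delta_\infty u,\ \chi_{\{u>0\}}-|\nabla u|\}=0$ has a unique solution. They also proved that this solution is the limit of a $p$-Laplacian free boundary problem and of the values of the game Pay or Leave Tug-of-War. We give a short, self-contained proof of all three results. One elementary comparison lemma, valid for arbitrary bounded functions, gives uniqueness, the existence of the game value, and its convergence. For Lipschitz data it also gives the optimal convergence rate $O(\varepsilon)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set. Balls $B_r(x)$ are open, $t_+=\max\{t,0\}$, and $e$ is a fixed unit vector. Put
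$$\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\},\qquad \Gamma_r=\{x\notin\Omega:\operatorname{dist}(x,\partial\Omega)<r\}.$$

### The equation

With $\Delta_\infty\phi=\langle D^2\phi\,\nabla\phi,\nabla\phi\rangle$, consider
$$\max\{-\Delta_\infty u,\ \chi_{\{u>0\}}-|\nabla u|\}=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1}$$
A function $u\in C(\overline\Omega)$ is a *subsolution* if, whenever $\phi$ is $C^2$ near $x\in\Omega$ and $u-\phi$ has a local maximum at $x$,
$$\Delta_\infty\phi(x)\ge0\quad\text{and}\quad|\nabla\phi(x)|\ge\chi_{\{u>0\}}(x). \tag{2}$$
It is a *supersolution* if at every local minimum of $u-\phi$,
$$\Delta_\infty\phi(x)\le0\quad\text{or}\quad|\nabla\phi(x)|\le\chi_{\{u\ge0\}}(x). \tag{3}$$
A *solution* of (1) is both, and equals $g$ on $\partial\Omega$. It suffices to test strict extrema, since one may add $\pm|\cdot-x|^4$ to $\phi$.

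This is the usual viscosity definition, as written out just after Definition 2.3 of [BSR]. (The displays inside that definition interchange the two characteristic functions. A solution in that sense also satisfies (2) and (3), so our uniqueness result covers it.) As in Sections 2 and 5 of [BSR], the equation is imposed in all of $\Omega$, and in particular on $\Omega\cap\{u\ge0\}$.

### The $p$-Laplacian problem

Let $\lambda$ be measurable with $0<\lambda_*\le\lambda\le\lambda^*<\infty$. If $g$ is Lipschitz, extend it to $\mathbb R^N$ with the same Lipschitz constant. For $p\ge2$ let $u_p$ minimize
$$J_p(w)=\int_\Omega\Big(\frac1p|\nabla w|^p+\lambda w_+\Big)\qquad\text{over } g+W^{1,p}_0(\Omega).$$
The minimizer exists and is unique, by the direct method and strict convexity. Any weak solution of $\Delta_pw=\lambda\chi_{\{w>0\}}$ with boundary values $g$ equals $u_p$, by the convexity inequality (4) below.

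### The game

Let $F$ be bounded and continuous on $\Gamma_{\varepsilon_0}$, with $F=g$ on $\partial\Omega$, and let $0<\varepsilon\le\varepsilon_0$. When the token is at $x\in\Omega$, Player II chooses one of two options.

* *Toss.* A fair coin is tossed, and the winner moves the token to any point of $B_\varepsilon(x)$.
* *Pass.* Player I either pays $\varepsilon$ and moves the token to any point of $B_\varepsilon(x)$, or leaves. Leaving ends the game with terminal payoff $0$.

If the token reaches $y\in\Gamma_\varepsilon$, the game ends with terminal payoff $F(y)$. Player I maximizes, and Player II minimizes, the expectation of the terminal payoff minus the payments. Strategies are functions of the history of positions.

Let $\underline V=\sup_{\rm I}\inf_{\rm II}$ and $\overline V=\inf_{\rm II}\sup_{\rm I}$ be the lower and upper values, both equal to $F$ on $\Gamma_\varepsilon$. A pair of strategies that does not end the game almost surely counts as $-\infty$ in $\underline V$ and as $+\infty$ in $\overline V$.

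For a bounded function $w$ write
$$Sw(x)=\sup_{B_\varepsilon(x)}w,\qquad Iw(x)=\inf_{B_\varepsilon(x)}w,\qquad Tw=H(Sw,Iw),$$
where
$$H(s,t)=\min\Big\{\frac{s+t}2,\ (s-\varepsilon)_+\Big\}.$$

### The result

**Theorem.**

**(A) Comparison and uniqueness.** *If $u$ is a subsolution and $v$ is a supersolution, then $u-v\le\max_{\partial\Omega}(u-v)_+$ in $\Omega$. For each $g\in C(\partial\Omega)$, problem (1) has exactly one solution $u$, and $u$ is nondecreasing in $g$. If $x\in\overline{\{u>0\}}$ and $\overline B_r(x)\subset\Omega$, then $\sup_{B_r(x)}u\ge u(x)+r$.*

**(B) The limit $p\to\infty$.** *If $g$ is Lipschitz, then $u_p\to u$ uniformly on $\overline\Omega$, and $\operatorname{Lip}(u)\le\max\{1,\operatorname{Lip}(g)\}$.*

**(C) The game.** *The game has a value $V_\varepsilon=\underline V=\overline V$. It is the only bounded function with $V_\varepsilon=TV_\varepsilon$ in $\Omega$ and $V_\varepsilon=F$ on $\Gamma_\varepsilon$. As $\varepsilon\to0$, $V_\varepsilon\to u$ uniformly on $\overline\Omega$. If $F$ is Lipschitz, then*
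$$\sup_{\overline\Omega}|V_\varepsilon-u|\le6\max\{1,\operatorname{Lip}(F)\}\,\varepsilon .$$

### Previous work

The theorem contains Theorems 1.2–1.5 and 6.3 of Blanc, da Silva and Rossi [BSR], in the numbering of the arXiv version. Theirs is the only earlier proof I know. It follows Juutinen, Parviainen and Rossi [JPR].

* Their uniqueness proof identifies the solution through three auxiliary Dirichlet problems. It uses Jensen's uniqueness theorems [J], the patching theory of [CGW, JPR], sup-convolutions, and an infinite chain of points of increasing slope.
* Their game value comes from uniform convergence of value iteration, a supermartingale, and the backtracking strategy of Peres, Schramm, Sheffield and Wilson [PSSW].
* Their convergence of the values uses an oscillation estimate, an Arzelà–Ascoli lemma for discontinuous functions, Taylor expansions, and uniqueness.
* Their limit $p\to\infty$ passes through the viscosity theory of the equation for finite $p$, with a separate case analysis on $\{u=0\}$.

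### What is new

None of the steps just listed is used here. They are replaced by the following.

1. The operator $T$ satisfies a comparison principle for *arbitrary bounded* functions, with a proof of a few lines (Lemma 1). It can therefore be applied directly to $\overline V$ and $\underline V$.
2. If $u$ solves (1), then $Su$ and $Iu+\varepsilon$ are an *exact* subsolution and supersolution of $w=Tw$ (Lemma 3). The shift by $\varepsilon$ takes care of the free boundary.
3. The limit equation is read off directly from the minimality of $u_p$.

Apart from textbook facts about Sobolev and Lipschitz functions, everything is proved below. The error bound in (C) and the convergence for merely continuous $F$ go beyond what is proved in [BSR]. No regularity of $\partial\Omega$ or continuity of $\lambda$ is needed.

Several ideas are borrowed. Taking maxima over balls is due to Armstrong and Smart [AS1, AS2]. So is the use of successive maximizations in a discrete comparison lemma, which they adapt from Le Gruyer [LG]. Their lemmas require semicontinuity, which is not available for game values; see the discussion in [LS]. We remove that requirement by maximizing over the closure of the range. For ordinary tug-of-war, Han and Wang [HW] also obtain the game value from a comparison theorem. Lemma 2 is a form of comparison with cones [CEG], and Lemma 5 is the standard one-step argument of [PSSW]. The compactness argument in Section 4 is classical [BDM, J, JPR].

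## 2. The comparison lemma

**Lemma 1.** *Let $D\subset X\subset\mathbb R^N$ be bounded sets with $B_\varepsilon(x)\subset X$ for all $x\in D$. Let $a,b:X\to\mathbb R$ be bounded, with $a\le Ta$ and $b\ge Tb$ in $D$. If $c\ge0$ and $a-b\le c$ on $X\setminus D$, then $a-b\le c$ on $X$.*

*Proof.* Put
$$P(x)=\big(a(x)-b(x),\ a(x),\ x\cdot e\big).$$
Let $(m,\alpha,\tau)$ be the lexicographically largest point of the compact set $\overline{P(X)}\subset\mathbb R^3$. Then $m=\sup_X(a-b)$. Suppose that $m>c$.

Choose $x_k$ with $P(x_k)\to(m,\alpha,\tau)$. For large $k$ we have $x_k\in D$. After passing to a subsequence, the values of $Sa,\ Ia,\ Sb,\ Ib$ at $x_k$ converge to limits $s,\ t,\ s',\ t'$. These satisfy
$$s-s'\le m,\qquad t-t'\le m,\qquad \alpha\le H(s,t),\qquad \alpha-m\ge H(s',t').$$
Hence
$$m\le H(s,t)-H(s',t')\le\max\Big\{\frac{(s-s')+m}2,\ (s-s')_+\Big\}.$$
Since $m>0$, this forces $s-s'=m$.

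Now take any $y_k\in B_\varepsilon(x_k)$ with $a(y_k)\to s$. Then
$$m\ge a(y_k)-b(y_k)\ge a(y_k)-Sb(x_k)\longrightarrow m .$$
So $\overline{P(X)}$ contains a point whose first two coordinates are $(m,s)$. By maximality, $s\le\alpha$. But $\alpha\le(s+t)/2$ and $t\le s$, so $s=t=\alpha$.

Because $s=t$, *every* choice of $y_k\in B_\varepsilon(x_k)$ has $a(y_k)\to s$, and the previous paragraph applies to it. The choice $y_k=x_k+\frac\varepsilon2e$ gives $P(y_k)\to(m,\alpha,\tau+\frac\varepsilon2)$. This contradicts maximality. ∎

## 3. Comparison and uniqueness for the equation

In this section $u$ is a subsolution and $v$ is a supersolution.

**Lemma 2.** *Let $B=B_r(x)$ with $\overline B\subset\Omega$.*

(i) *On $\overline B$ we have $u(y)\le u(x)+k|y-x|$, where $k=\frac1r\big(\sup_Bu-u(x)\big)$.*

(ii) *On $\overline B$ we have $v(y)\ge v(x)-k|y-x|$, where $k=\max\big\{\frac1r\big(v(x)-\inf_Bv\big),\ \chi_{\{v\ge0\}}(x)\big\}$.*

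(iii) *If $u(x)>0$, then $\sup_Bu\ge u(x)+r$.*

*Proof.* We fix $\eta>0$ and let $\eta\to0$ at the end of each part. For (i) and (ii) put
$$\phi(y)=h(|y-x|),\qquad h(t)=kt+\eta t(2r-t).$$
In $B\setminus\{x\}$ we have $|\nabla\phi|=h'>k\ge0$ and $\Delta_\infty\phi=(h')^2h''<0$.

(i) The function $u-u(x)-\phi$ is nonpositive at $x$ and on $\partial B$. By (2) it has no local maximum in $B\setminus\{x\}$. So it is nonpositive on $\overline B$.

(ii) The function $v-v(x)+\phi$ is nonnegative at $x$ and on $\partial B$. Suppose it has a negative minimum at $y\in B\setminus\{x\}$. Then $v(y)<v(x)$, and (3) with the test function $-\phi$ gives
$$k<|\nabla\phi(y)|\le\chi_{\{v\ge0\}}(y)\le\chi_{\{v\ge0\}}(x)\le k,$$
which is absurd.

(iii) Now put $\phi(y)=\sqrt{\eta^2+|y-x|^2}$, and let $y$ maximize $u-\phi$ over $\overline B$. Then $u(y)\ge u(x)+\phi(y)-\eta>0$. Since $|\nabla\phi|<1$, (2) forces $y\in\partial B$. Hence $u(y)\ge u(x)+r-\eta$. ∎

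Part (iii) and continuity give the growth estimate in (A).

**Lemma 3.** *The functions $a=Su$ and $b=Iv+\varepsilon$, defined on $\Omega_\varepsilon$, satisfy $a\le Ta$ and $b\ge Tb$ in $\Omega_{2\varepsilon}$.*

*Proof.* Fix $x\in\Omega_{2\varepsilon}$. Directly from the definitions, at $x$ we have
$$Sa=\sup_{B_{2\varepsilon}(x)}u,\qquad Ia\ge u,\qquad Ib=\inf_{B_{2\varepsilon}(x)}v+\varepsilon,\qquad Sb\le v+\varepsilon .$$

Lemma 2(i) with $r=2\varepsilon$ gives $a\le\frac12(Sa+u)\le\frac12(Sa+Ia)$ at $x$. If $a(x)>0$, apply Lemma 2(iii) with $r=\varepsilon$ at a point of $\overline B_\varepsilon(x)$ where $u$ equals $a(x)$. This gives $Sa(x)\ge a(x)+\varepsilon$. So $a\le(Sa-\varepsilon)_+$ at $x$, whatever the sign of $a(x)$. Thus $a\le Ta$.

Lemma 2(ii) with $r=2\varepsilon$ gives $b\ge v+\varepsilon-k\varepsilon$ at $x$. By the definition of $k$, one of the following holds at $x$.

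* $k\varepsilon=\frac12(v+\varepsilon-Ib)$. Then $b\ge\frac12(v+\varepsilon+Ib)\ge\frac12(Sb+Ib)$.
* $k=1$ and $v\ge0$. Then $b\ge v\ge(Sb-\varepsilon)_+$.

In both cases $b\ge Tb$. ∎

*Proof of comparison in (A).* Let $\omega$ be a common modulus of continuity for $u$ and $v$. Every point of $\Omega_\varepsilon\setminus\Omega_{2\varepsilon}$ is within $2\varepsilon$ of $\partial\Omega$, so on that set
$$Su-(Iv+\varepsilon)\le\max_{\partial\Omega}(u-v)_++2\omega(3\varepsilon).$$
By Lemmas 1 and 3, with $X=\Omega_\varepsilon$ and $D=\Omega_{2\varepsilon}$, this holds on all of $\Omega_\varepsilon$. The left side is at least $u-v-\varepsilon$. Let $\varepsilon\to0$. ∎

Uniqueness and monotonicity in $g$ follow. Existence is proved in the next section.

## 4. The limit $p\to\infty$, and existence

By convexity, any two functions $w,\psi\in W^{1,p}$ satisfy, almost everywhere,
$$\Big(\tfrac1p|\nabla w|^p+\lambda w_+\Big)-\Big(\tfrac1p|\nabla\psi|^p+\lambda\psi_+\Big)\ \ge\ |\nabla\psi|^{p-2}\nabla\psi\cdot\nabla(w-\psi)+\lambda\chi_{\{\psi>0\}}(w-\psi). \tag{4}$$
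From now on $p>\max\{N,4\}$. Then $u_p$ is continuous on $\overline\Omega$ and equals $g$ on $\partial\Omega$.

**Lemma 4.** *Let $B$ be a ball with $\overline B\subset\Omega$, and let $\psi\in C^2(\overline B)$. If $u_p<\psi$ on $\partial B$ and $\Delta_p\psi<\lambda\chi_{\{\psi>0\}}$ in $B$, then $u_p\le\psi$ in $B$. The same holds with these three inequalities reversed.*

*Proof.* Let $E\Subset B$ be the open set where the conclusion fails. Let $\tilde u$ equal $\psi$ on $E$ and $u_p$ elsewhere, so that $u_p-\tilde u\in W_0^{1,p}(B)$. Minimality, (4) and integration by parts give
$$0\ge J_p(u_p)-J_p(\tilde u)\ge\int_E\big(\lambda\chi_{\{\psi>0\}}-\Delta_p\psi\big)(u_p-\psi).$$
In both cases the integrand is positive on $E$. So $E$ is empty. ∎

*Proof of (B).* **Compactness.** Let $L=\max\{1,\operatorname{Lip}(g)\}$, and extend $u_p$ by $g$ to a ball $Q\supset\overline\Omega$. From $J_p(u_p)\le J_p(g)$ we get
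$$\int_Q|\nabla u_p|^p\le|Q|L^p+p\lambda^*\int_\Omega g_+\le CpL^p,$$
with $C$ independent of $p$. By Hölder's inequality,
$$\limsup_{p\to\infty}\|\nabla u_p\|_{L^q(Q)}\le|Q|^{1/q}L\qquad\text{for every } q\in(N,\infty).$$
The embedding $W_0^{1,q}(Q)\subset C(\overline Q)$ is compact, and we apply it to $u_p-g$. Thus every sequence $p\to\infty$ has a subsequence along which $u_p$ converges uniformly to some $u$, with $u=g$ on $\partial\Omega$.

By weak lower semicontinuity, $\|\nabla u\|_{L^q(Q)}\le|Q|^{1/q}L$ for all such $q$. Letting $q\to\infty$ shows that $u$ is $L$-Lipschitz on the convex set $Q$.

**The limit is a subsolution.** We use the identity
$$\Delta_p\phi=|\nabla\phi|^{p-4}\big(|\nabla\phi|^2\Delta\phi+(p-2)\Delta_\infty\phi\big).$$
Suppose $u-\phi$ has a strict local maximum at $x$, with $\phi(x)=u(x)$, and (2) fails. Then on a small closed ball $\overline B$ centred at $x$, one of the following holds.

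* $\Delta_\infty\phi<0$. Then $\Delta_p\phi<0$ on $\overline B$ for large $p$.
* $\phi>0$ and $|\nabla\phi|<1$. Then $\Delta_p\phi\to0$ uniformly on $\overline B$, so $\Delta_p\phi<\lambda_*$ for large $p$.

Fix $\delta>0$ so small that $\psi=\phi-\delta$ exceeds $u$ on $\partial B$ and, in the second case, is positive on $\overline B$. For large $p$ in the subsequence, Lemma 4 gives $u_p(x)\le u(x)-\delta$. This contradicts $u_p(x)\to u(x)$.

**The limit is a supersolution.** Suppose instead that $x$ is a strict local minimum and (3) fails. Then $\Delta_\infty\phi>0$ on a small closed ball $\overline B$ centred at $x$, and one of the following holds there.

* $\phi<0$. Here we use that $\Delta_p\phi>0$ for large $p$.
* $|\nabla\phi|>1$. Then $\Delta_p\phi>\lambda^*$ for large $p$.

For small fixed $\delta>0$, the reversed form of Lemma 4 applies to $\psi=\phi+\delta$. It gives $u_p(x)\ge u(x)+\delta$ for large $p$, again a contradiction.

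So every subsequential limit solves (1). By uniqueness, the whole family converges. ∎

*Proof of existence in (A).* Approximate $g\in C(\partial\Omega)$ uniformly by Lipschitz functions. By comparison, the corresponding solutions $w_j$ converge uniformly to some $u$, with $u=g$ on $\partial\Omega$.

A strict local extremum $x$ of $u-\phi$ is a limit of local extrema $x_j$ of $w_j-\phi$ of the same type, and $w_j(x_j)\to u(x)$. Conditions (2) and (3) are closed conditions on $(u(x),\nabla\phi(x),D^2\phi(x))$. So $u$ solves (1). ∎

## 5. The game

Once the starting point and the strategies are fixed, the first $n$ rounds depend on at most $n$ coin tosses. So no question of measurability arises.

**Lemma 5.** *The functions $\underline V\le\overline V$ are bounded, and $\underline V\ge T\underline V$ and $\overline V\le T\overline V$ in $\Omega$.*

*Proof.* The inequality $\underline V\le\overline V$ holds by definition. Suppose Player I leaves whenever he can, and moves by $\frac\varepsilon2e$ whenever he wins a toss. Then he pays nothing. The game ends almost surely, because a long enough run of wins takes the token out of $\Omega$. So $\underline V\ge-\sup|F|$. Likewise Player II can always toss and move by $\frac\varepsilon2e$, so $\overline V\le\sup|F|$.

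Fix $x\in\Omega$ and $\eta>0$. Player I picks $y\in B_\varepsilon(x)$ with $\underline V(y)\ge S\underline V(x)-\eta$. In the first round he moves to $y$ if he wins a toss. After a pass, he pays and moves to $y$ if $S\underline V(x)>\varepsilon$, and leaves otherwise. From the next position $x_1$ he follows a strategy that guarantees $\underline V(x_1)-\eta$, and hence ends the game almost surely.

His expected payoff is at least
$$\tfrac12\big(S\underline V(x)+I\underline V(x)\big)-2\eta\quad\text{after a toss},\qquad \big(S\underline V(x)-\varepsilon\big)_+-2\eta\quad\text{after a pass}.$$
So $\underline V(x)\ge T\underline V(x)-2\eta$.

For the other inequality, Player II tosses if the first entry in the minimum defining $T\overline V(x)$ is the smaller one, and passes otherwise. If she wins the toss, she moves to a point where $\overline V\le I\overline V(x)+\eta$. From $x_1$ she follows a strategy that guarantees $\overline V(x_1)+\eta$. Whatever Player I does, the expected payoff is at most $T\overline V(x)+2\eta$. Let $\eta\to0$. ∎

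*Proof of (C).* We use Lemma 1 in each of three steps.

**The value.** Apply Lemma 1 with $X=\Omega\cup\Gamma_\varepsilon$, $D=\Omega$, $a=\overline V$, $b=\underline V$ and $c=0$. It gives $\overline V\le\underline V$. So the game has a value $V=V_\varepsilon$, and $V=TV$ by Lemma 5. Lemma 1 also shows that there is no other bounded solution equal to $F$ on $\Gamma_\varepsilon$.

**Near the boundary.** Let $\eta\ge0$ and $L\ge1$ satisfy
$$|F(y)-F(z)|\le\eta+L|y-z|,\qquad|u(x)-u(x')|\le\eta+L|x-x'| \tag{5}$$
for all $y\in\Gamma_{\varepsilon_0}$, $z\in\partial\Omega$ and $x,x'\in\overline\Omega$. For every $\eta>0$ such an $L$ exists, by continuity, boundedness and compactness. If $F$ is Lipschitz, then by (B) we may take $\eta=0$ and $L=\max\{1,\operatorname{Lip}(F)\}$.

Fix $z\in\partial\Omega$. Define $\rho(z)=0$ and $\rho(x)=|x-z|+\varepsilon$ for $x\ne z$. In $\Omega$ we have
$$S\rho=\rho+\varepsilon,\qquad I\rho\le\rho-\varepsilon .$$
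Indeed, $I\rho(x)=|x-z|$ if $|x-z|\ge\varepsilon$, and $I\rho(x)=0$ otherwise. Since $L\ge1$, the functions
$$a=F(z)-\eta-L\rho,\qquad b=F(z)+\eta+L\rho$$
therefore satisfy $a\le Ta$ and $b\ge Tb$ in $\Omega$. By (5), $a\le V\le b$ on $\Gamma_\varepsilon$. By Lemma 1 the same holds in $\Omega$.

For $x\in\overline\Omega\setminus\Omega_{2\varepsilon}$, choose $z\in\partial\Omega$ with $|x-z|\le2\varepsilon$. Since $F(z)=u(z)$, we get
$$|V(x)-u(x)|\le(\eta+3L\varepsilon)+(\eta+2L\varepsilon)=2\eta+5L\varepsilon. \tag{6}$$

**In the interior.** Put $c=3\eta+6L\varepsilon$, and note that $c\ge\varepsilon$. By (5) and (6),
$$Su-V\le c\quad\text{and}\quad V-(Iu+\varepsilon)\le c-\varepsilon\qquad\text{on }\Omega_\varepsilon\setminus\Omega_{2\varepsilon}.$$
By Lemmas 1 and 3, both inequalities hold on all of $\Omega_\varepsilon$. Since $Iu\le u\le Su$, they combine with (6) to give
$$\sup_{\overline\Omega}|V_\varepsilon-u|\le3\eta+6L\varepsilon .$$
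For Lipschitz $F$ this is the stated bound. In general, let $\varepsilon\to0$ and then $\eta\to0$. ∎

**Remark.** The order $\varepsilon$ cannot be improved for general Lipschitz $F$. Take $\Omega=B_1(0)$ and $F(y)=1-|y|$, so that $u=0$. Lemma 1 gives $V_\varepsilon\le0$. Hence, for $x\in\Omega$ with $|x|>1-\varepsilon$,
$$V_\varepsilon(x)\le\tfrac12IV_\varepsilon(x)\le\tfrac12(1-|x|-\varepsilon).$$
Letting $|x|\to1$ gives $\sup_{\overline\Omega}|V_\varepsilon-u|\ge\varepsilon/2$.
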